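\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Claim}{Claim}
\def\demo{\noindent{\bf Proof.} }
\def\S{{\mathbb S}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\UU{{\mathcal U}}
\def\lk{{\rm lk}}

\begin{document}

\title{On the cyclic branched coverings which determine prime knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a prime knot fails to be determined by its $n$-fold cyclic branched cover for at most two integers $n\ge3$, that two such integers are coprime, and that for each of them only one other knot has the same cover. For satellite knots this was known only for prime $n$. Conversely, for all coprime $m,n\ge3$ we construct inequivalent prime knots with the same $2$-fold, $m$-fold and $n$-fold covers. These results describe exactly which sets of orders determine prime knots: four covers always suffice, and three need not.
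\end{abstract}

\section{Introduction}

We call two knots \emph{equivalent} if a homeomorphism of $\S^3$ carries one to the other, and \emph{isotopic} if it can be chosen to preserve the orientation of $\S^3$. Let $M_n(K)$ denote the $n$-fold cyclic cover of $\S^3$ branched along $K$. Inequivalent composite knots can share all these covers \cite{Vi}. S. Kojima \cite{Ko} showed that two inequivalent prime knots share only finitely many of them. On the other hand, by the examples of Y. Nakanishi \cite{Na} and M. Sakuma \cite{Sa1}, no single order works for all prime knots.

\begin{Definition}[\cite{BP}]
An \emph{$n$-twin} of a prime knot $K$ is a knot $K'$, not equivalent to $K$, with $M_n(K')$ homeomorphic to $M_n(K)$.
\end{Definition}

Twins of hyperbolic knots are well understood. By work of B. Zimmermann \cite{Zim1}, completed for powers of $2$ in \cite{Me,Pao2}, such a knot has at most one $n$-twin for each $n\ge3$, and has twins for at most two such $n$, which are coprime. L. Paoluzzi \cite{Pao2} proved that any three cyclic branched covers determine a hyperbolic knot. For arbitrary prime knots, M. Boileau and L. Paoluzzi \cite{BP} obtained the bounds one and two when the orders are \emph{odd primes}. This is still the result recorded in the recent survey \cite{Pao4}. Our main theorem removes the restriction on the orders.

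A \emph{rotational symmetry} of $K$ is a rotation $\psi$ of $\S^3$ which preserves $K$ and whose axis misses $K$. It has \emph{trivial quotient} if $K/\psi$ is unknotted.

\begin{Theorem}\label{thm:main}
Let $K$ be a prime knot.
\begin{itemize}
\item[(i)] $K$ has an $n$-twin for at most two integers $n\ge3$. If there are two, they are coprime.
\item[(ii)] For each $n\ge3$, $K$ has at most one $n$-twin up to equivalence.
\item[(iii)] If $K$ has an $n$-twin, $n\ge3$, then $K$ has a rotational symmetry of order $n$ with trivial quotient, or a companion of winding number $n$.
\item[(iv)] Let $K'$ be both an $m$-twin and an $n$-twin of $K$, with $m,n\ge3$ distinct. If both homeomorphisms between the covers preserve orientation, then $K$ has commuting rotational symmetries of orders $m$ and $n$ with trivial quotients.
\end{itemize}
\end{Theorem}

One might expect that three arbitrary covers determine a prime knot, as they do a hyperbolic one. This is false.

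\begin{Theorem}\label{thm:examples}
Let $m,n\ge3$ be coprime.
\begin{itemize}
\item[(i)] There are inequivalent prime knots $K^+,K^-$ such that $M_d(K^+)$ and $M_d(K^-)$ are orientation-preservingly homeomorphic for $d=2,m,n$.
\item[(ii)] There is a prime knot which has the same knot as $m$-twin and as $n$-twin, but has no rotational symmetry of order $n$.
\end{itemize}
\end{Theorem}

Part (ii) shows that Theorem \ref{thm:main}(iv) needs its hypothesis on orientations. The same hypothesis must therefore be understood in \cite[Theorem 1(iii)]{BP}, which treats prime $m$ and $n$.

Theorems \ref{thm:main}(i) and \ref{thm:examples}(i) immediately give a complete answer to the determination problem.

\begin{Corollary}\label{cor:sets}
Let $F$ be a set of integers $\ge2$. Every prime knot is determined by its cyclic branched covers with orders in $F$ if and only if $F$ is not contained in a set $\{2,m,n\}$ with $m,n\ge3$ coprime.
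\end{Corollary}

So any four covers determine a prime knot, as do those of orders $3$ and $6$, or $4$ and $6$. The least $N$ for which the orders $2,\dots,N$ suffice is $5$; the bound given by \cite{BP} is $7$.

A non-trivial knot of genus $g$ has no rotational symmetry of order greater than $2g+1$ \cite{Ed}. By Schubert's inequality it has no companion of winding number greater than $g$. Theorem \ref{thm:main}(iii) thus makes Kojima's theorem effective.

\begin{Corollary}
A prime knot of genus $g$ is determined by its $n$-fold cyclic branched cover for each $n>2g+1$.
\end{Corollary}

As in \cite{BP}, we compare two groups of deck transformations on the tree of the Jaco-Shalen-Johannson ($JSJ$) decomposition of the cover. The argument of \cite{BP} uses that orbits have $1$ or $p$ elements, which fails for composite orders. Instead we close up each invariant piece by a Dehn filling which depends on neither group. For hyperbolic pieces we then adapt Zimmermann's Sylow argument. For Seifert pieces the main new tool is Lemma \ref{lem:degree}. The examples combine Zimmermann's three-component links \cite{Zim2} with non-invertible companions and mutation.

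\section{Rotational symmetries of links}

We work in the smooth category. We use freely the Smith conjecture \cite{MB}, the orbifold theorem \cite{BoP}, Mostow rigidity, and the fact that finite group actions can be made to respect the $JSJ$-decomposition and the geometry of its pieces \cite{MS}.

We recall the $JSJ$-decomposition of the exterior $E(C)$ of a non-trivial knot $C$, following \cite{Bu}. The piece containing $\partial E(C)$ is the \emph{root}. It is the exterior of the \emph{root link} $L=L_0\cup L_1\cup\dots\cup L_k$, $k\ge0$, where $\partial\UU(L_0)=\partial E(C)$ and $L_1\cup\dots\cup L_k$ is a trivial link. To recover $E(C)$, one \emph{splices} a non-trivial knot $C_j$ along each $L_j$, $j\ge1$: one glues $E(C_j)$ to $\partial\UU(L_j)$, exchanging meridians and longitudes. An orientation of $L_j$ orients $C_j$. The winding number of the companion $C_j$ is $w_j=|\lk(L_0,L_j)|$.

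The remaining pieces are those of the $E(C_j)$, so every piece has an associated link. Write $(\mu,\lambda)$ and $(\mu_j,\lambda_j)$ for the meridian and longitude of $C$ and of $C_j$. The link $L$ is of one of four types.
\begin{itemize}
\item \emph{Hyperbolic type.}
\item \emph{Torus type $(p,q)$.} Here $k=0$ and $L_0=T(p,q)$, with $|p|,q\ge2$. The Seifert fibre is $pq\mu+\lambda$.
\item \emph{Cable type $(p,q)$.} Here $k=1$, $L_0=T(p,q)$ with $q\ge2$, and $L_1$ is the fibre of multiplicity $|p|$ of the corresponding fibration of $\S^3$, so $w_1=q$. The fibre is $pq\mu+\lambda$ on $\partial E(C)$ and $p\mu_1+q\lambda_1$ on $\partial E(C_1)$.
\item \emph{Composing type.} Here $k\ge2$ and $C$ is the connected sum of the $C_j$. The fibre is the meridian of $C$ and of each $C_j$. This type occurs exactly when $C$ is composite.
\end{itemize}

\begin{Lemma}\label{lem:unlink}
Let $\psi$ be a rotation of $\S^3$ of order $d$ with axis $A$. Let $U$ be an invariant trivial link, each of whose components equals $A$ or misses $A$. The components other than $A$ bound disjoint discs which are permuted by $\psi$ and whose interiors miss $U$. For each such component, one of the following holds:
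\begin{itemize}
\item[(a)] its disc misses $A$ and its orbit has $d$ elements;
\item[(b)] its disc is invariant and meets $A$ in one point.
\end{itemize}
In $\S^3/\psi$ the images of the component and of $A$ have linking number $0$ in case (a) and $\pm1$ in case (b). Case (b) does not occur if $A\subset U$.
\end{Lemma}

\demo
The longitudes of the quotient knots lift to an invariant system of longitudes, one for each component. Apply the equivariant Dehn lemma \cite{MY} to this system in the exterior of $U$. A disc which meets $A$ meets its own image, so it is invariant and contains exactly one fixed point. A disc which misses $A$ has trivial stabiliser, by Brouwer's theorem. The remaining assertions follow.
\qed

\bigskip

The next lemma is essentially \cite[Lemma 2.2]{Sa2}.

\begin{Lemma}\label{lem:cyclic}
Let $L$ be a hyperbolic root link. Let $G$ be a finite group of diffeomorphisms of $(\S^3,L)$ preserving $L_0$ and the orientations of $\S^3$ and $L_0$. Then $G$ acts faithfully on $L_0$, and so is cyclic. Its rotations have at most two axes, and the pointwise stabilisers of distinct axes have coprime orders.
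\end{Lemma}

\demo
Suppose that a non-trivial element fixes $L_0$ pointwise. Then $L_0$ is unknotted, so $k\ge1$. By Lemma \ref{lem:unlink}, $L_1$ bounds a disc meeting the rest of $L$ at most once. This contradicts hyperbolicity. The last assertion holds because a cyclic action on $\S^3$ containing a rotation is conjugate to a linear one.
\qed

\bigskip

Let $Sym(L)$ be the group of such symmetries which are isometries of the complete hyperbolic structure on $\S^3\setminus L$. Every $G$ as above is conjugate into $Sym(L)$ by an isotopy.

\section{The pieces of a cyclic cover}

Let $E_d(C)$ be the $d$-fold cyclic cover of $E(C)$. Its $JSJ$-decomposition is the lift of that of $E(C)$. Its boundary is a torus with \emph{standard basis} $(d\mu,\lambda)$; we identify the rational homology of a torus with that of its finite covers. Over $E(C_j)$ lie $\gcd(d,w_j)$ copies of $E_{d_j}(C_j)$, where $d_j=d/\gcd(d,w_j)$.

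The \emph{rational longitude} of a compact orientable $3$-manifold bounded by a torus is the slope which vanishes in its rational homology. For $E_{d_j}(C_j)$ it is $\lambda_j$, which is a lift of the meridian of $L_j$. Take the piece of $E_d(C)$ over the root. Filling it along these slopes and along $d\mu$ gives $M_d(L_0)$.

\begin{Lemma}\label{lem:seifert}
Let $L_0=T(p,q)$, $a=\gcd(p,d)$ and $b=\gcd(q,d)$. Then $M_d(L_0)$ is Seifert fibred over an orientable surface of genus $(a-1)(b-1)/2$, with:
\begin{itemize}
\item $b$ fibres of multiplicity $|p|/a$ over the fibre of multiplicity $|p|$;
\item $a$ fibres of multiplicity $q/b$ over the fibre of multiplicity $q$;
\item one fibre of multiplicity $d/ab$ over $L_0$.
\end{itemize}
All other fibres are regular. The sign of the Euler number determines the sign of $p$.
\end{Lemma}

\demo
A regular fibre of $\S^3$ and the fibres of multiplicities $|p|$ and $q$ link $L_0$ respectively $pq$, $q$ and $p$ times. They thus have $ab$, $b$ and $a$ lifts. The base is therefore an $ab$-fold orbifold cover of $S^2(|p|,q,d)$, with local degrees $a$, $b$ and $ab$ over the three points. The genus follows from the Riemann-Hurwitz formula. Finite covers preserve the sign of the Euler number.
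\qed

\begin{Lemma}\label{lem:rigid}
Let $C,C'$ be non-trivial oriented knots. If a homeomorphism $f:E_d(C)\to E_d(C')$ preserves the standard bases, then $C$ and $C'$ are isotopic as oriented knots.
\end{Lemma}

\demo
We use induction on the number of pieces of $E(C)$. The map $f$ preserves orientation, and we may assume that it matches the pieces $W,W'$ over the roots.

If $W$ is hyperbolic, we take $f|_W$ to be an isometry. An isometry is determined by its action on one cusp, and the deck groups act on the outer cusps as the translations by multiples of $\mu$ and $\mu'$. So $f$ conjugates the deck groups and descends to the roots. Since $f$ preserves rational longitudes, the induced map preserves meridians and gives an isotopy from $L$ to $L'$. Orient the components compatibly. Then $f$ restricts to maps $E_{d_j}(C_j)\to E_{d_j}(C_j')$ which preserve the standard bases, and induction applies.

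If $W$ is Seifert fibred, its fibration is unique because its base orbifold is hyperbolic. The composing type is recognised by the fact that $d\mu$ is a fibre. In that case $f$ preserves the oriented fibre, hence the standard bases of the covers of the summands, and induction applies.

Otherwise the number of boundary tori distinguishes the torus type from the cable type, and the slope of the fibre gives $pq=p'q'$. The base of $W$ covers the base of the root with degree $\gcd(pq,d)$. So the bases of the two roots have the same Euler characteristic, which is $-1+1/|p|+1/q$ in the torus type and $-1+1/q$ in the cable type. Hence $L$ and $L'$ are the same link. This settles the case of torus knots, which are invertible. For cables we conclude by induction and the following remark.
\begin{itemize}
\item[$(*)$] An orientation-preserving homeomorphism $E_e(C_1)\to E_e(C_1')$ which takes $p\mu_1+q\lambda_1$ to a positive multiple of $p\mu_1'+q\lambda_1'$, $p\ne0$, preserves the standard bases.
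\end{itemize}
Indeed it has the form $\lambda_1\mapsto\epsilon\lambda_1'$, $\mu_1\mapsto\epsilon\mu_1'+t\lambda_1'$ with $\epsilon=\pm1$, and the hypothesis forces $\epsilon=1$ and $t=0$.
\qed

\bigskip

Now let $n\ge3$, let $K$ be prime and put $M=M_n(K)$. Torus knots and the figure-eight knot have no $n$-twins \cite{Pao3}, so we exclude them. By the orbifold theorem, either $M$ is hyperbolic, or its $JSJ$-decomposition is the lift of that of $E(K)$ and its dual graph is a tree \cite[Section 2]{BP}. In the first case we regard $M$ as its only piece. The Seifert pieces have hyperbolic base orbifolds, and so have unique fibrations.

A \emph{deck group} is a cyclic group $H$ of order $n$ acting on $M$ as the group of covering transformations over a knot $K_H\subset M/H=\S^3$. We orient $M/H$ by $M$, and all conjugations preserve the orientation of $M$. The knot $K_H$ is prime because $M$ is irreducible and is not $\S^3$. Up to mirror image, every twin of $K$ is some $K_H$. We may assume that all deck groups preserve the same $JSJ$-family. The \emph{root of $H$} is the piece containing $Fix(H)$.

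The \emph{branches} at a piece $V$ are the closures of the components of $M\setminus V$. Fill each boundary torus of $V$ along the rational longitude of its branch. We call the resulting closed manifold $\hat V$, and the cores of the filling tori the \emph{cores}. No deck group enters this construction. It has the following properties.
\begin{itemize}
\item[(P1)] Suppose that $H$ preserves $V$, and let $L$ be the link of the corresponding piece of $E(K_H)$. Then $\hat V=M_n(L_0)$, with covering group $H$. Let $A_H\subset\hat V$ be its axis. The cores other than $A_H$ form the preimage of $L_1\cup\dots\cup L_k$. The axis is a core exactly when $V$ is not the root of $H$. It is then the core of the torus which \emph{leads to} $Fix(H)$, that is, whose branch contains $Fix(H)$.
\item[(P2)] Suppose that $H$ preserves a $JSJ$-torus $T$. Let $\ell$ be the rational longitude of the side containing $Fix(H)$, and $\ell'$ that of the other side. Up to signs, the meridian and longitude of the companion bounded by $T/H$ are $\ell/n$ and $\ell'$. So $H$ acts on $T$ as the translations by multiples of $\ell/n$.
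\item[(P3)] A Seifert piece preserved by $H$ is of composing type if and only if some filling slope is a fibre. This then happens only on the torus leading to $Fix(H)$.
\end{itemize}
For (P2), note that the side containing $Fix(H)$ is a branched cover of a solid torus, and the preimage of a meridian disc is bounded by $n\mu$. This and the discussion before Lemma \ref{lem:seifert} give (P1). Property (P3) is read off from the list of types.

For a hyperbolic piece $V$, let $G(V)$ be the finite group of isometries of $V$ which extend, up to isotopy, to orientation-preserving homeomorphisms of $M$. It acts on $\hat V$. A deck group preserving $V$ can be isotoped so that it restricts to a subgroup of $G(V)$. We give this subgroup the same name.

\begin{Lemma}\label{lem:root}
Let $V$ be the root of both $H$ and $H'$. If $V$ is Seifert fibred, or if $V$ is hyperbolic and $H=H'$ in $G(V)$, then $K_H$ and $K_{H'}$ are isotopic.
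\end{Lemma}

\demo
In the hyperbolic case the two knots have the same root link. Each branch is a cyclic cover of a companion of each knot, with the same degree and the same standard basis. Lemma \ref{lem:rigid} shows that the companions agree.

In the Seifert case the knots are cables, of types $(p,q)$ and $(p',q')$. In the notation of Lemma \ref{lem:seifert}, $V$ has $b=b'$ boundary tori. If $b=1$, then (P2) and the slope of the fibre give $(p,q)=(p',q')$. If $b\ge2$, the genus gives $a=a'$, and the multiplicity of the cores gives $|p|=|p'|$. The other singular fibres then give $q=q'$, and the Euler number gives $p=p'$. Now orient the fibres of $V$ and apply $(*)$ and Lemma \ref{lem:rigid} to a branch.
\qed

\begin{Lemma}\label{lem:side}
If $H$ and $H'$ preserve a $JSJ$-torus $T$, and $Fix(H)$ and $Fix(H')$ lie on the same side of $T$, then $K_H$ and $K_{H'}$ are isotopic.
\end{Lemma}

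\demo
Let $V$ be the piece adjacent to $T$ on that side. We show that either Lemma \ref{lem:root} applies to $V$, or one boundary torus of $V$ leads to both fixed-point sets. The result follows by induction on the distance from $T$ to the root of $H$.

If $V$ is hyperbolic, the groups agree on $T$ by (P2). So they agree in $G(V)$ and have the same axis in $\hat V$, and (P1) applies. If $V$ is of composing type, use (P3). Otherwise $V$ is of cable type for both groups, with $b=b'=1$ because $T$ is invariant. Then either $\partial V=T$ and $V$ is the root of both, or there is exactly one other boundary torus and it leads to both fixed-point sets.
\qed

\bigskip

The next lemma will replace the counting of orbits that is available for prime orders.

\begin{Lemma}\label{lem:degree}
Let $H$ preserve a $JSJ$-torus $T$. Let $U$ be the side of $T$ containing $Fix(H)$, and $W$ the piece of $U$ adjacent to $T$. Suppose that $U\cong E_d(C)$ for a non-trivial knot $C$ and a divisor $d$ of $n$.
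\begin{itemize}
\item[(i)] The integer $d$ does not depend on the choice of $C$ or of the homeomorphism.
\item[(ii)] If $W$ is Seifert fibred, it is of cable type $(p,q)$ for $H$, with $\gcd(p,n)=d$. Moreover the root link of $C$ is of torus or cable type $(p_1,q_1)$, with $\{|p_1|,q_1\}=\{n,q\}$.
\end{itemize}
\end{Lemma}

\demo
Suppose first that $W$ is hyperbolic. Let $\Theta\subset H_1(T;\Q)$ be the group of vectors whose translations extend to isometries of $W$ preserving the filling slopes on $\partial W\setminus T$. It contains the meridian $\mu$ of $C$. By (P2) it contains $\lambda/n$, since $\lambda$ is the rational longitude of $U$. These isometries commute with one another, so they descend to symmetries of the root link of $C$. Lemma \ref{lem:cyclic} then gives $\Theta\cap\Q\mu=\Z\mu$.

Let also $U\cong E_{d'}(C')$ with $d'\mid n$. Then $d'\mu'=\pm d\mu+t\lambda$ for some integer $t$. As $\mu'$ and $\lambda/d'$ lie in $\Theta$, so does $(d/d')\mu$. Thus $d'\mid d$, and by symmetry $d=d'$.

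Now let $W$ be Seifert fibred; it suffices to prove (ii). Since $W$ is the outer piece of $E_d(C)$, no filling slope on $\partial W\setminus T$ is a fibre. So $W$ is not of composing type for $H$. It is therefore of cable type $(p,q)$, with $\gcd(q,n)=1$ because $T$ is invariant.

Let $\bar W$ be $W$ filled along all tori except $T$, and put $a=\gcd(p,n)$. By Lemma \ref{lem:seifert}, $\bar W$ has a planar base, $a$ fibres of multiplicity $q\ge2$ and one of multiplicity $n/a$.

In particular $C$ is not composite. Apply Lemma \ref{lem:seifert} to its root link. As the base is planar, one of $p_1,q_1$ is prime to $d$. So we can write
$$\{|p_1|,q_1\}=\{ke,f\},\qquad k=\gcd(p_1q_1,d),\qquad \gcd(e,d/k)=\gcd(f,d)=\gcd(e,f)=1,$$
and $\bar W$ has $k$ fibres of multiplicity $f$ and one of multiplicity $e$.

If $a\ge2$, comparing the repeated multiplicities gives $k=a$, $f=q$ and $e=n/a$. Then $d/a$ divides $e$ and is prime to $e$, so $d=a$. If $a=1$, there are exactly two singular fibres, of distinct multiplicities $q$ and $n$. Then $k=1$ and $\{e,f\}=\{q,n\}$. So $d$ is prime to $n$, and $d=1=a$.
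\qed

\section{Twins of a prime knot}

We keep the notation of the previous section. The first proposition adapts \cite{Zim1} to the manifolds $\hat V$, and includes the case where $n$ is a power of $2$.

\begin{Proposition}\label{prop:sylow}
Let $V$ be a hyperbolic piece preserved by deck groups $H$ and $H'$.
\begin{itemize}
\item[(i)] Some conjugate of $H'$ in $G(V)$ commutes with $H$.
\item[(ii)] If $H$ and $H'$ commute and are distinct in $G(V)$, they intersect trivially and have disjoint axes. Moreover $H'$ is then determined in $G(V)$ by $H$.
\end{itemize}
\end{Proposition}

\demo
Call a subgroup of $G(V)$ \emph{admissible} if it comes from a deck group. Conjugates of admissible groups are admissible. Let $Z(H)\subset G(V)$ be the group of elements preserving $A_H$ and its orientation. It is abelian, as one sees in a tubular neighbourhood of $A_H$. Any other element preserving $A_H$ is an involution with a fixed point on $A_H$. The group $Z(H)/H$ acts on $(\S^3,L)$. So by Lemma \ref{lem:cyclic} it is cyclic, and $H$ is the whole pointwise stabiliser of $A_H$.

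\medskip
\noindent{\bf Part (ii).} Each group preserves the axis of the other, and preserves its orientation since $n\ge3$. If the axes met, $H$ would fix $A_{H'}$ pointwise, whence $H=H'$. So the axes are disjoint and $H\cap H'=1$. Thus $H'$ projects onto the unique subgroup of order $n$ of $Z(H)/H$. This is a group of rotations of $\S^3$ whose axis has preimage $A_{H'}$. Hence $A_{H'}$ is determined, and so is $H'$.

\medskip
\noindent{\bf Part (i).} We first note the following.
\begin{itemize}
\item[$(**)$] If an admissible group $F$ has a non-trivial element $x\in Z(H)$, then $F$ commutes with $H$.
\end{itemize}
Indeed $H$ preserves $Fix(x)=A_F$. Since $n\ge3$, it lies in the abelian group $Z(F)$.

Choose a divisor $s$ of $n$ which is $4$ or an odd prime. Write $F_s$ for the subgroup of order $s$ of an admissible group $F$. Let $P$ be a Sylow subgroup of $G(V)$ containing $H_s$. After conjugation we have $H'_s\subset P$. Let $\mathcal S$ be the set of admissible groups $F$ which commute with $H$ and satisfy $F_s\subset P$. By part (ii), $\mathcal S$ consists of $H$ and at most one other group. Let $N$ be the stabiliser of $\mathcal S$ in $P$, acting by conjugation.

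\begin{Claim}\label{claim}
An admissible group $F$ belongs to $\mathcal S$ if and only if $F_s\subset N$.
\end{Claim}

\demo
The members of $\mathcal S$ commute, which gives one implication. Conversely, let $x\in N$ generate $F_s$. If $x$ normalises $H$, then $x\in Z(H)$ because $s\ge3$, and $(**)$ applies.

Otherwise $\mathcal S=\{H,H_1\}$ and $x$ exchanges the two groups. Then $s=4$ and $x^2$ preserves $A_H$. By $(**)$ we have $x^2\notin Z(H)$, so $x^2$ fixes a point of $A_H$. This point lies on $A_F$, so it is fixed by $x$. It therefore lies on $A_{H_1}$ too, contradicting part (ii).
\qed

\medskip

By Claim \ref{claim}, an element of $P$ which normalises $N$ preserves $\mathcal S$. A self-normalising subgroup of a group of prime power order is the whole group. So $N=P$, and $H'\in\mathcal S$.
\qed

\begin{Proposition}\label{prop:walk}
Let $H,H'$ be deck groups and let $V_0$ be the root of $H$. After conjugation, $H'$ preserves $V_0$ and, if $V_0$ is hyperbolic, commutes with $H$ in $G(V_0)$.
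\end{Proposition}

\demo
The centre of the $JSJ$-tree is a vertex or an edge. A deck group fixes a vertex, so it inverts no edge. Hence some piece is preserved by both groups. Among the pieces preserved by $H$ and by some conjugate of $H'$, choose $V$ closest to $V_0$, and replace $H'$ by that conjugate. By Proposition \ref{prop:sylow} it suffices to show that $V=V_0$.

Suppose not, and let $T\subset\partial V$ lead to $Fix(H)$. By the choice of $V$, no conjugate of $H'$ preserves $T$.

If $V$ is hyperbolic, a conjugate of $H'$ commutes with $H$ in $G(V)$. It preserves the core $A_H$, and hence $T$, a contradiction. If $V$ is of composing type, $H'$ preserves $T$ by (P3).

So $V$ is of torus or cable type for each group. As $H'$ moves $T$, the type is cable for $H'$, and the $H'$-orbit $O'$ of $T$ has $b'\ge2$ elements. Hence the type is cable for $H$ as well, and $\partial V$ consists of $T$ and an $H$-orbit $O$ with $b$ elements. There are two cases.

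\medskip
\noindent{\bf Case (a)}: {\it $V$ is not the root of $H'$.} Then $\partial V$ consists of $O'$ and an $H'$-invariant torus $T'\in O$. The orbits $O$ and $O'$ meet, so an element $x\in\langle H,H'\rangle$ takes $T'$ to $T$. Then $xH'x^{-1}$ preserves $T$, a contradiction.

\medskip
\noindent{\bf Case (b)}: {\it $V$ is the root of $H'$.} Then $b'=b+1$, and $H'$ permutes the branches at $V$ transitively. The branch containing $Fix(H)$ is thus homeomorphic both to some $E_{n/b}(C)$ and to some $E_{n/(b+1)}(C')$. This contradicts Lemma \ref{lem:degree}(i).
\qed

\bigskip

From now on $K=K_H$, the knot $K'=K_{H'}$ is not isotopic to $K$, and $H'$ is placed as in Proposition \ref{prop:walk}. If $V_0$ is hyperbolic, then $H'\ne H$ in $G(V_0)$, by (P1) and Lemma \ref{lem:root}. The other case is very restricted.

\begin{Lemma}\label{lem:cable}
If $V_0$ is Seifert fibred, so that $K$ is a $(p,q)$-cable, then $|p|=n$. Moreover $\partial V_0$ is a single torus, and it leads to $Fix(H')$.
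\end{Lemma}

\demo
By Lemma \ref{lem:root}, $V_0$ is not the root of $H'$. By (P3) it is not of composing type. If it were of cable type for $H'$, the argument of Case (b) above, with the groups exchanged, would contradict Lemma \ref{lem:degree}(i). So it is of torus type for $H'$, and $V_0=E_n(C)$ for a torus knot $C$.

Apply Lemma \ref{lem:degree}(ii) to $U=V_0$. We get $n\mid p$ and $C=T(\pm n,q)$. By Lemma \ref{lem:seifert}, the core of $\hat V_0$ has multiplicity $|p|/n$ when computed from $H$, and multiplicity $1$ when computed from $H'$.
\qed

\bigskip
\noindent{\bf Proof of part (ii) of Theorem \ref{thm:main}.}
Let $H'$ and $H''$ correspond to two twins, and place both as in Proposition \ref{prop:walk}. If $V_0$ is Seifert fibred, Lemmata \ref{lem:cable} and \ref{lem:side} show that $K_{H'}$ and $K_{H''}$ are isotopic. If $V_0$ is hyperbolic, then $H'=H''$ in $G(V_0)$ by Proposition \ref{prop:sylow}(ii). We conclude by Lemma \ref{lem:side} if their common axis is a core, and by Lemma \ref{lem:root} if it is not.
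\qed

\bigskip
\noindent{\bf Proof of part (i) of Theorem \ref{thm:main}.}
If $K$ is a cable, Lemma \ref{lem:cable} leaves only one value of $n$. So assume that the root link $L$ of $K$ is hyperbolic. An $n$-twin gives a group $H'$, which induces a rotation $\psi$ of $(\S^3,L)$ of order $n$. After an isotopy, $\psi\in Sym(L)$. We show that $\psi$ generates the whole pointwise stabiliser of its axis $A$ in $Sym(L)$. Since $Sym(L)$ does not depend on $n$, Lemma \ref{lem:cyclic} will then finish the proof.

The lifts of the elements of $Sym(L)$ to $\hat V_0=M_n(L_0)$ form a finite group $\tilde G$. It preserves $A_H$ with its orientation, so it is abelian. It contains $H'$ and permutes the cores. Hence Lemma \ref{lem:cyclic} applies to the action of $\tilde G/H'$ on the hyperbolic link in $\hat V_0/H'$ given by (P1). It shows that $H'$ is the pointwise stabiliser of $A_{H'}$ in $\tilde G$.

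Let $\chi\in Sym(L)$ fix $A$ pointwise. The preimage of $A$ is $A_{H'}$, so some lift of $\chi$ fixes one point of $A_{H'}$, and hence all of them. This lift lies in $H'$, and $\chi\in\langle\psi\rangle$.
\qed

\bigskip

For the last two parts we need to know how the twins are related. Let $V_0,\dots,V_r$ be the path of pieces from the root of $H$ to the root of $H'$, and put $T_i=V_{i-1}\cap V_i$. The group $H'$ preserves both ends of the path, and so preserves every $V_i$.

\begin{Proposition}\label{prop:structure}
The group $H$ preserves every $V_i$. Let $L^i$ be the link of the corresponding piece of $E(K)$. It is preserved by a rotation $\psi_i$ of order $n$, with $L^i_0/\psi_i$ unknotted. The axis of $\psi_i$ is the component corresponding to $T_{i+1}$ if $i<r$, and misses $L^i$ if $i=r$. Each component $L^i_j$, $j\ge1$, other than the axis is of one of two kinds.
\begin{itemize}
\item \emph{Free:} its orbit has $n$ elements, all carrying the same oriented companion, and $\lk(L^i_0,L^i_j)=0$. The images of the free components in $\S^3/\psi_i$ bound disjoint discs missing $L^i_0/\psi_i$.
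\item \emph{Tied:} it is invariant, and $\lk(L^i_0,L^i_j)=\pm n$. This happens only if $r=0$. The same companion is then spliced to the root link of $K'$, also with winding number $n$.
\end{itemize}
\end{Proposition}

\demo
We argue by induction on $i$, so we may assume that $H$ preserves $V_i$.

\medskip
\noindent{\bf Case (a)}: {\it $V_i$ is Seifert fibred.} For $i=0$ use Lemma \ref{lem:cable}, and let $\psi_0$ be the rotation of order $n$ about $L^0_1$.

For $i\ge1$, the torus $T_i$ leads to $Fix(H)$ but not to $Fix(H')$. By (P3) the type is not composing. So it is cable for $H'$, with $b'=1$. Thus $\partial V_i$ consists of $T_i$ and, if $i<r$, of $T_{i+1}$, which $H$ must then preserve. Apply Lemma \ref{lem:degree}(ii) to $H'$ and $T_i$, with $d=n$. It shows that $L^i$ is of torus or cable type, with one parameter equal to $\pm n$. In the cable case the winding number is prime to $n$, so this parameter is the multiplicity of $L^i_1$. Let $\psi_i$ be the rotation of order $n$ about the fibre of multiplicity $n$. There are no other components to consider.

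\medskip
\noindent{\bf Case (b)}: {\it $V_i$ is hyperbolic.} The groups $H$ and $H'$ commute and are distinct in $G(V_i)$. For $i=0$ we know this, and for $i\ge1$ it follows from (P2) applied to $T_i$. So $H$ preserves $A_{H'}$, and hence $T_{i+1}$ if $i<r$. Let $\psi_i$ be induced by a generator of $H'$.

Let $B$ and $B'$ be the images of $A_H$ and $A_{H'}$ in $\Sigma=\hat V_i/(H\times H')\cong\S^3$. The spheres $\hat V_i/H$ and $\hat V_i/H'$ are the $n$-fold covers of $\Sigma$ branched along $B'$ and $B$ respectively. In particular $B=L^i_0/\psi_i$ is unknotted.

Let $c\subset\Sigma$ be the image of $L^i_j$, and apply Lemma \ref{lem:unlink} in both covers. The numbers $\beta=|\lk(c,B)|$ and $\beta'=|\lk(c,B')|$ lie in $\{0,1\}$. If $\beta'=0$, the orbit of $L^i_j$ has $n$ elements and its winding number is $\beta$. If $\beta'=1$, it is invariant and its winding number is $n\beta$. The symmetric statements hold in $\hat V_i/H'$.

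Let $U$ be a branch over $c$, and let $C$ and $C'$ be the corresponding companions of $K$ and $K'$. In both covers the longitude of $c$ lifts to longitudes. So the meridians of $C$ and $C'$ lift to the same slope on $\partial U$.

If $(\beta,\beta')=(0,1)$, then $U=E(C)=E_n(C')$. Filling along this slope gives $M_n(C')=\S^3$, against the Smith conjecture. The case $(1,0)$ is symmetric.

If $(\beta,\beta')=(0,0)$, then $U=E(C)$, and $H'$ identifies the oriented companions along the orbit. The discs given by Lemma \ref{lem:unlink} in $\hat V_i/H'$ project to the required discs.

If $(\beta,\beta')=(1,1)$, then $U=E(C)=E(C')$ with the same meridian, and both winding numbers are $n$. When $r\ge1$, one of $A_H$, $A_{H'}$ is a core, and the last assertion of Lemma \ref{lem:unlink} excludes this case.
\qed

\bigskip
\noindent{\bf Proof of part (iii) of Theorem \ref{thm:main}.}
A tied component gives a companion of winding number $n$. Suppose that there is none. On $T_i/H$, both $\psi_{i-1}$ and $\psi_i$ generate the group of translations of order $n$ along the longitude of the companion. After replacing the $\psi_i$ by suitable powers, we can therefore glue them together. We extend the result by permuting the companions spliced along the free components. This gives a rotational symmetry $\psi$ of $K$ of order $n$.

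Let $C^i$ be the knot with root link $L^i$ in this chain, so that $C^0=K$. We show by descending induction that $C^i/\psi$ is trivial. This knot is obtained from the unknot $L^i_0/\psi_i$ by splicing. If $i<r$, one splices the unknot $C^{i+1}/\psi$ along the image of the axis, which changes nothing. The other splicings are along curves bounding disjoint discs that miss $L^i_0/\psi_i$, and do not change it either.
\qed

\bigskip
\noindent{\bf Proof of part (iv) of Theorem \ref{thm:main}.}
By the proof of part (i), $m$ and $n$ are coprime, the root link $L$ of $K$ is hyperbolic, and the twin induces rotations $\rho_m,\rho_n\in Sym(L)$ with distinct axes.

Suppose that neither axis is a component of $L$. By Proposition \ref{prop:structure}, each winding number $w_j$ lies in $\{0,m\}\cap\{0,n\}$. So all $L_j$, $j\ge1$, are free for both rotations. The cyclic group $\langle\rho_m,\rho_n\rangle$ permutes them freely and extends to $(\S^3,K)$. The two quotients are trivial as in part (iii), and we are done.

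It remains to exclude that, say, the axis of $\rho_m$ is $L_1$. In that case $L_1$ is invariant under $\rho_n$, so it is tied for $\rho_n$. The companion $C=C_1$ has winding number $n$, and is spliced to the root link of $K'$ with the same winding number. The homeomorphism of $n$-fold covers preserves orientation, so this is $C$ and not its mirror image.

Now work in the oriented manifold $M=M_m(K)=M_m(K')$, with its path $V_0,\dots,V_r$, $r\ge1$. Proposition \ref{prop:structure} also holds with $H$ and $H'$ exchanged. A component of winding number $n$ is neither free nor tied for the order $m$. So $C$ corresponds to $T_1$ for $K$, and to $T_r$ for $K'$.

Let $U_0$ and $U$ be the sides of $T_1$ containing $V_0$ and $V_r$ respectively. Let $U'$ and $U_r$ be the sides of $T_r$ containing $V_0$ and $V_r$ respectively. Both $U$ and $U'$ are copies of $E_m(C)$. This gives an orientation-preserving homeomorphism $\phi:U\to U'$ which preserves the standard bases and conjugates $H$ to $H'$.

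The $H$-invariant pieces of $U$ are $V_1,\dots,V_r$, since all side branches have winding number $0$. Likewise the $H'$-invariant pieces of $U'$ are $V_{r-1},\dots,V_0$. Hence $\phi(V_i)=V_{r-i}$. It follows that $\phi$ exchanges $T_1$ and $T_r$, preserves the region $Q$ between them, and maps $U_r$ onto $U_0$.

The winding numbers along the path are non-zero. So, by transfer, $H_1(T_1;\Q)$ and $H_1(T_r;\Q)$ both map isomorphically onto the $H$-invariant part of $H_1(Q;\Q)$. This identification of the two planes matches the meridian lines, the longitude lines and the intersection forms. By (P2), $\phi$ exchanges the two lines. It has determinant $-1$, because it reverses the direction of the path. Such a linear map is an involution. Thus $\phi$ and $\phi^{-1}$ restrict to isotopic maps $T_1\to T_r$.

We can therefore glue $\phi|_U$ and $\phi^{-1}|_{U_0}$ to an orientation-preserving homeomorphism $f$ of $M$ with $f(U_0)=U_r$. Both $H$ and $f^{-1}H'f$ preserve $T_1$ and have their fixed-point sets in $U_0$. By Lemma \ref{lem:side}, $K$ and $K'$ are isotopic, a contradiction.
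\qed

\section{Examples}

Fix coprime integers $m,n\ge3$. A \emph{Hopf triple} is a link $\Lambda=K_1\cup K_2\cup K_3$ whose two-component sublinks are all Hopf links. A homeomorphism between Hopf triples is \emph{labelled} if it respects the numbering of the components.

Let $\Lambda(d_1,d_2,d_3)$ be the $\Z/d_1\times\Z/d_2\times\Z/d_3$-cover of $\S^3$ branched with order $d_i$ along $K_i$. Then $\Lambda(1,n,m)=\S^3$, and $K_1$ lifts to a knot $k(\Lambda)$. As in \cite{Zim2}, we have
$$M_d(k(\Lambda))=\Lambda(d,n,m)\quad\text{for all }d.$$

\begin{Lemma}\label{lem:descend}
Let $\Lambda,\Lambda'$ be Hopf triples whose exteriors are not Seifert fibred.
\begin{itemize}
\item[(i)] The knot $k(\Lambda)$ has a hyperbolic root link, and so is prime. The root contains the preimages of $K_2$ and $K_3$. The covering group $Z=\Z/mn$ permutes the companions $C_j$ freely, and they have winding number $0$.
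\item[(ii)] A homeomorphism $(\S^3,k(\Lambda))\to(\S^3,k(\Lambda'))$ yields a labelled homeomorphism $(\S^3,\Lambda)\to(\S^3,\Lambda')$ with the same effect on the orientations of $\S^3$ and of the first component.
\end{itemize}
\end{Lemma}

\demo
Put $k=k(\Lambda)$. The preimages of $K_2$ and $K_3$ are the axes of rotations of orders at least $3$. So they miss an invariant $JSJ$-family, and they are fibres of any invariant Seifert fibration of a piece containing them. Hence $k$ is neither trivial nor a torus knot, for otherwise $E(\Lambda)$ would be Seifert fibred.

Suppose that $E(C_j)$ contains an axis. Its boundary is then $Z$-invariant, and projects to a torus separating some $K_i$ from the other two components. The exterior of a Hopf link is $T^2\times I$, so this torus bounds a tubular neighbourhood of $K_i$. Then $\partial E(C_j)$ is inessential, which is absurd. So both axes lie in the root.

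An element of prime order of $Z$ is a rotation. If it preserved $L_j$, then by Lemma \ref{lem:unlink} it would translate $\partial E(C_j)$ along the meridian of $C_j$. It would then extend to a rotation with knotted axis $C_j$, which is impossible. So $Z$ permutes the companions freely, and $k$ is not a cable. Nor is $k$ composite, since the axes would be meridians of $k$, whereas they link it $m$ and $n$ times. Finally $E(C_j)$ embeds in the exterior of the unknot $K_1$, so its winding number is $0$.

For (ii), isotope the homeomorphism to an isometry on the roots. It conjugates $Z$ to $Z'$, since these are the only subgroups of order $mn$ in the cyclic groups of Lemma \ref{lem:cyclic}. It thus matches the axes of order $n$, and those of order $m$. Keep it on one companion exterior in each orbit, and redefine it equivariantly on the others. It now descends.
\qed

\bigskip

We obtain Hopf triples by splicing. Let $\Lambda_0$ be a Hopf triple, let $\pi=\pi_1(E(\Lambda_0))$, and let $\gamma_j$ be the lower central series of $\pi$. A \emph{marking} is a finite set of disjoint oriented curves in $E(\Lambda_0)$, each non-trivial in $\pi$, with the following property: for any two components of $\Lambda_0$, the curves bound disjoint discs missing these two components.

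Choose a non-invertible hyperbolic knot $J$ whose exterior is not a piece of the exterior of $\Lambda_0$ together with the marking. There are infinitely many such $J$ among the pretzel knots of \cite{Tr}. Splicing $J$ along each curve of the marking turns $\Lambda_0$ into a new Hopf triple.

\begin{Lemma}\label{lem:marking}
Let $\Lambda,\Lambda'$ come from two markings which differ at most in their orientations. Their exteriors are not Seifert fibred. A labelled homeomorphism $(\S^3,\Lambda)\to(\S^3,\Lambda')$ preserves the orientation of $\S^3$ and multiplies the orientations of all the $K_i$ by one sign $\epsilon$. It induces a homeomorphism of $(\S^3,\Lambda_0)$ which takes the first oriented marking to the second, and acts on $\gamma_j/\gamma_{j+1}$ as $\epsilon^j$.
\end{Lemma}

\demo
Let $\delta$ and $\epsilon_i$ be the effects on the orientations of $\S^3$ and $K_i$. The linking numbers give $\epsilon_1\epsilon_2=\epsilon_2\epsilon_3=\epsilon_3\epsilon_1=\delta$. So $\delta=1$ and the $\epsilon_i$ are equal.

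The union of $\Lambda_0$ and the marking is a non-split link. Hence the copies of $E(J)$ are $JSJ$-pieces, and the homeomorphism permutes them. It preserves their meridian slopes \cite{GL}, and hence their standard bases, since $J$ is non-invertible. So it induces a homeomorphism of $(\S^3,\Lambda_0)$ matching the oriented markings. This acts as $\epsilon$ on $\gamma_1/\gamma_2$, and so as $\epsilon^j$ on $\gamma_j/\gamma_{j+1}$.
\qed

\subsection{Knots sharing three cyclic branched covers}

\noindent{\bf Proof of part (i) of Theorem \ref{thm:examples}.}
Let $\Lambda_0$ be the closed chain of three rings, that is, the pretzel link $P(2,2,2)$. Draw it on a round sphere in $\mathbb R^3$, with three identical vertical twist regions of two crossings equally spaced along the equator. Each $K_i$ runs through two of the regions, and any two components clasp in one region. So $\Lambda_0$ is a Hopf triple. Let $c$ be the line through the poles together with $\infty$. We use three facts.

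\begin{enumerate}
\item For each $i$, the curve $c$ bounds a disc $D_i$ which meets $K_i$ in two points and misses the other components. Take a half-plane passing between the two twist regions of $K_i$.

\item Each transposition of the components is realised by a half-turn which reverses $c$. Take the half-turn about the radial line through the centre of the corresponding twist region.

\item The curve $c$ generates $\gamma_2/\gamma_3\cong\Z$. Indeed, let $x_i$ be the meridians and $l_i$ the longitudes. By \cite{Mi}, $\gamma_2/\gamma_3$ is the quotient of $\bigwedge^2\Z^3$ by the elements $x_i\wedge l_i$. As all linking numbers are $\pm1$, it is infinite cyclic and generated by $x_1\wedge x_2$. The disc $D_1$ shows that $c^{\pm1}$ is conjugate to $x\,x'^{-1}$, where $x$ and $x'$ are the Wirtinger generators at the two points of $D_1\cap K_1$. Between these points, on one side, $K_1$ has a single undercrossing, which is under $K_2$. So $c$ is conjugate to a commutator of meridians of $K_1$ and $K_2$.
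\end{enumerate}

By (1) and (3), $c$ is a marking. Let $\Lambda^+$ and $\Lambda^-$ be the Hopf triples given by its two orientations, and put $K^\pm=k(\Lambda^\pm)$. These knots are prime by Lemma \ref{lem:descend}.

If they were equivalent, Lemmata \ref{lem:descend} and \ref{lem:marking} would give a homeomorphism of $(\S^3,\Lambda_0)$ reversing $c$ and acting trivially on $\gamma_2/\gamma_3$. This contradicts (3).

By (2), each transposition is realised by an orientation-preserving homeomorphism $(\S^3,\Lambda^+)\to(\S^3,\Lambda^-)$. The transposition $(12)$ gives $\Lambda^+(n,n,m)\cong\Lambda^-(n,n,m)$, that is $M_n(K^+)\cong M_n(K^-)$. The transposition $(13)$ gives $\Lambda^+(m,n,m)\cong\Lambda^-(m,n,m)$, that is $M_m(K^+)\cong M_m(K^-)$.

Finally, take a ball neighbourhood of $D_1$ containing $\UU(c)$. It meets $\Lambda_0$ in two parallel arcs of $K_1$, which $c$ encircles. The half-turn of this ball about the line in $D_1$ through the two punctures preserves the arcs and reverses $c$. So $\Lambda^-$ is obtained from $\Lambda^+$ by a Conway mutation in a ball missing $K_2\cup K_3$. This ball lifts to $mn$ disjoint balls, and $K^-$ is obtained from $K^+$ by $mn$ mutations. Mutation preserves the oriented double branched cover \cite{Vi}, so $M_2(K^+)\cong M_2(K^-)$.
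\qed

\subsection{Knots sharing two covers with different orientation behaviour}

\noindent{\bf Proof of part (ii) of Theorem \ref{thm:examples}.}
Now let $\Lambda_0\subset\S^3\subset\mathbb C^2$ consist of the Hopf fibres $K_1=\{z_2=z_1\}$, $K_2=\{z_2=-z_1\}$ and $K_3=\{z_2=0\}$. The involution $\sigma(z_1,z_2)=(\bar z_1,-\bar z_2)$ preserves orientation, exchanges $K_1$ and $K_2$, and reverses $K_3$.

Take a thin neighbourhood $R$ of a generic tripod joining the three components. Then $R\cap\sigma R=\emptyset$, and $R\cong D^2\times I$ meets each $K_i$ in one vertical arc. Let $y_i$ be the meridians of these arcs. Let $c\subset R$ be a braid strand tracing the word $[y_1,[y_2,y_3]]$, closed up along $\partial R$. This word dies when any generator is killed. So $c$ bounds a disc in $R$ missing any two chosen arcs.

Here $\pi\cong F_2\times\Z$, and $\gamma_3/\gamma_4$ is free abelian on $[x_1,[x_1,x_2]]$ and $[x_2,[x_1,x_2]]$. Up to sign, these are the classes of $c$ and $\sigma c$. So $\{c,\sigma c\}$ is a marking. Let $\Lambda$ be the resulting Hopf triple; it still admits the symmetry $\sigma$. Since $-[c]$ is neither $[c]$ nor $[\sigma c]$, Lemma \ref{lem:marking} gives:
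\begin{itemize}
\item[$(\dagger)$] every labelled homeomorphism of $(\S^3,\Lambda)$ preserves the orientations of $\S^3$ and of all the components.
\end{itemize}

Let $k=k(\Lambda)$, and let $A$ be the preimage of $K_3$ in $\Lambda(1,n,m)$, so that $|\lk(k,A)|=n$. Let $C$ be the mirror image of the knot over $K_3$ in $\Lambda(m,n,1)$. Splicing $C$ along $A$, with the two possible orientations, turns $k$ into two knots $K^+$ and $K^-$.

By Lemma \ref{lem:descend}(i), $A$ is a simple closed geodesic in the hyperbolic root of $E(k)$, so its complement there is hyperbolic. This complement is the root of $E(K^\pm)$. Hence $K^\pm$ is prime, and $T=\partial E(C)$ is the only torus adjacent to the root with non-zero winding number.

\medskip
\noindent{\it The knots are inequivalent.} An equivalence would preserve $T$ and induce a homeomorphism of $(\S^3,k\cup A)$. By Lemma \ref{lem:descend}(ii) and $(\dagger)$, it preserves the orientations of $\S^3$ and $k$, and hence that of $A$. So $C$ is invertible. Lemma \ref{lem:descend}(ii), with $K_3$ as first component, then contradicts $(\dagger)$.

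\medskip
\noindent{\it They are $n$-twins.} Remove from $\Lambda(n,n,m)$ a neighbourhood of the preimage of $K_3$. The manifold $M_n(K^\pm)$ is obtained by attaching $n$ copies of $E(C)$, and the two gluings differ by $-\mathrm{id}$ on each torus. The map $\sigma$ lifts to $\Lambda(n,n,m)$ and acts as $-\mathrm{id}$ on $\partial\UU(K_3)$. So its lift extends to a homeomorphism $M_n(K^+)\to M_n(K^-)$.

\medskip
\noindent{\it They are $m$-twins.} Let $Y$ be $\Lambda(m,n,m)$ minus a neighbourhood of the preimage of $K_3$. The part of $M_m(K^\pm)$ on the side of $k$ is $Y$, and the other part is $E_m(C)=-Y$. Thus $M_m(K^\pm)=Y\cup_{\pm f}(-Y)$. Here $f$ is an orientation-preserving map of the torus $\partial Y$ which exchanges the lifted meridian and longitude slopes of $K_3$. Hence $f^{-1}=-f$ in homology. Exchanging the two copies of $Y$ gives an orientation-reversing homeomorphism $M_m(K^+)\to M_m(K^-)$.

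\medskip
\noindent{\it The knot $K^+$ has no rotational symmetry of order $n$.} Such a symmetry could be taken to preserve $T$. By \cite[Lemma 3(i)]{BP}, an invariant $JSJ$-torus separates the knot from the axis, so the axis would lie in $E(C)$. Its linking number with $K^+$ would then be a multiple of $n$. But the linking number of a knot with the axis of a rotational symmetry is prime to the order.
\qed

\begin{footnotesize}
\begin{thebibliography}{Zim2}

\bibitem[BP]{BP} M. Boileau, L. Paoluzzi, \emph{On cyclic branched coverings of prime knots}, J. Topol. 1 (2008), 557--583. Numbering as in arXiv:math/0702783.

\bibitem[BoP]{BoP} M. Boileau, J. Porti, \emph{Geometrization of 3-orbifolds of cyclic type}, Ast\'erisque 272 (2001).

\bibitem[Bu]{Bu} R. Budney, \emph{JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. 52 (2006), 319--359.

\bibitem[Ed]{Ed} A. Edmonds, \emph{Least area Seifert surfaces and periodic knots}, Topology Appl. 18 (1984).

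\bibitem[GL]{GL} C. Gordon, J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989).

\bibitem[Ko]{Ko} S. Kojima, \emph{Determining knots by branched covers}, in: Low dimensional topology and Kleinian groups, Cambridge Univ. Press, 1986.

\bibitem[Me]{Me} M. Mecchia, \emph{How hyperbolic knots with homeomorphic cyclic branched coverings are related}, Topology Appl. 121 (2002).

\bibitem[MS]{MS} W. Meeks, P. Scott, \emph{Finite group actions on 3-manifolds}, Invent. Math. 86 (1986).

\bibitem[MY]{MY} W. Meeks, S.-T. Yau, \emph{The equivariant Dehn's lemma and loop theorem}, Comment. Math. Helv. 56 (1981).

\bibitem[Mi]{Mi} J. Milnor, \emph{Isotopy of links}, in: Algebraic geometry and topology, Princeton Univ. Press, 1957.

\bibitem[MB]{MB} J. Morgan, H. Bass (eds.), \emph{The Smith conjecture}, Academic Press, 1984.

\bibitem[Na]{Na} Y. Nakanishi, \emph{Primeness of links}, Math. Sem. Notes Kobe Univ. 9 (1981).

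\bibitem[Pao2]{Pao2} L. Paoluzzi, \emph{Three cyclic branched covers suffice to determine hyperbolic knots}, J. Knot Theory Ramifications 14 (2005), 641--655.

\bibitem[Pao3]{Pao3} L. Paoluzzi, \emph{Cyclic branched covers of alternating knots}, Ann. H. Lebesgue 4 (2021), 811--830.

\bibitem[Pao4]{Pao4} L. Paoluzzi, \emph{Characterising knots by their branched coverings}, arXiv:2601.02148.

\bibitem[Sa1]{Sa1} M. Sakuma, \emph{Periods of composite links}, Math. Sem. Notes Kobe Univ. 9 (1981).

\bibitem[Sa2]{Sa2} M. Sakuma, \emph{Uniqueness of symmetries of knots}, Math. Z. 192 (1986).

\bibitem[Tr]{Tr} H. Trotter, \emph{Non-invertible knots exist}, Topology 2 (1963).

\bibitem[Vi]{Vi} O. Viro, \emph{Nonprojecting isotopies and knots with homeomorphic coverings}, J. Soviet Math. 12 (1979).

\bibitem[Zim1]{Zim1} B. Zimmermann, \emph{On hyperbolic knots with homeomorphic cyclic branched coverings}, Math. Ann. 311 (1998).

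\bibitem[Zim2]{Zim2} B. Zimmermann, \emph{On hyperbolic knots with the same $m$-fold and $n$-fold cyclic branched coverings}, Topology Appl. 79 (1997).

\end{thebibliography}
\end{footnotesize}

\end{document}
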